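\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P^{2}}
\newcommand{\CPb}{\overline{\mathbb{C}P^{2}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spc}{\operatorname{Spin}^{c}}

\begin{document}
\title{Negative spheres and non-slice links in closed 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study configurations of spheres which span a maximal negative definite subspace in the homology of a closed smooth 4--manifold $X$. For disjoint spheres we prove that, once the $b_{2}^{+}(X)$ most negative ones are discarded, the sum of the remaining squares is at least $-Cb_{2}(X)$ for a universal constant $C$. This is a partial result towards a conjecture of Stipsicz and Szab\'o. We use it to find non-slice links with $b_{2}^{-}(X)$ components in a class of symplectic 4--manifolds. We also show that the full conjecture would give a knot which is not slice in the K3 surface.
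\end{abstract}
\maketitle

\section{Introduction}

How negative can the square of a smoothly embedded sphere in a closed 4--manifold $X$ be? In $S^{2}\times S^{2}$ there is no bound, while the record in the K3 surface is the $(-86)$--sphere of Finashin--Mikhalkin \cite{FM}. Stipsicz--Szab\'o \cite{SS} conjectured that there is a constant $C_{0}$ such that
\begin{equation}
\label{conj}
S^{2}\geq -C_{0}\,b_{2}(X)
\end{equation}
for every embedded sphere $S$ in a manifold $X$ with $b_{2}^{+}(X)>1$ and a nonzero Seiberg--Witten invariant. All their examples satisfy \eqref{conj} with $C_{0}=5$. For disjoint rational curves on a minimal complex surface of general type, a bound of this form follows from the work of Miyaoka \cite{MI}. In the smooth category the adjunction inequality says nothing about a very negative sphere, and the estimates coming from branched covers, such as those of Gilmer \cite{GI}, depend on divisibility assumptions.

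The same difficulty appears in slicing problems. Manolescu--Marengon--Piccirillo \cite{MMP} asked whether some knot fails to be slice in the K3 surface; this is also \cite[Problem 4.42]{BKR}. All knots of unknotting number at most 21 are slice there \cite{MM}. Nakamura--Qin \cite{NQ} found non-slice links with $b_{2}^{-}(X)+1$ components in every symplectic $X$ with $b_{1}(X)=0$ and $b_{2}^{+}(X)\equiv 3\pmod 4$, and with 12 components in the K3 surface. They showed that the Stipsicz--Szab\'o conjecture would give a 2--component example in the K3 surface, and identified the lack of a bound on very negative slice disks as the main obstacle.

We prove such a bound for configurations which carry the whole negative part of the intersection form. After reversing the orientation, the complement of such a configuration is negative definite. Strle \cite{ST} used this situation to bound the genera of $b_{2}^{+}$ disjoint surfaces, and Horvat \cite{HO} applied correction terms to it in order to obstruct single and double plumbings when $b_{2}^{+}=2$. These obstructions take a characteristic vector as input. Our contribution is to find a suitable vector in an arbitrary indefinite lattice, with an error which is linear in the rank.

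Throughout the paper, 4--manifolds are smooth, connected and oriented. Let $B\subset X$ be a 4--ball and let $K$ be a knot in $S^{3}=\partial (X\setminus \operatorname{Int}B)$. We call $K$ \emph{slice in $X$} if it bounds a smooth disk in $X\setminus \operatorname{Int}B$, and a link slice if its components bound disjoint disks. The union of a slice disk for $K$ with the cone on $K$ in $B$ is a \emph{sphere of type $K$}. A smoothly embedded sphere has the type of the unknot. In a \emph{configuration} of such spheres, each cone point lies on only one sphere, and distinct spheres meet in transverse double points. Denote by $V_{0}(K)\geq V_{1}(K)\geq \ldots \geq 0$ the knot Floer invariants of \cite{RA,NW}; they vanish for the unknot. Our main result reads as follows.

\begin{theorem}
\label{main}
There is a universal constant $C\geq 1$ with the following property. Let $X$ be a closed 4--manifold with $b_{2}^{+}(X)=a$ and $b_{2}^{-}(X)=n$. Let $S_{1},\ldots ,S_{n}\subset X$ be a configuration of spheres of types $K_{1},\ldots ,K_{n}$, with squares $S_{i}^{2}=-N_{i}$ and $N_{1}\geq \ldots \geq N_{n}>0$. Denote by $\delta _{i}$ the number of intersection points lying on $S_{i}$, and suppose that $N_{i}\geq 2\delta _{i}$ for all $i$. Then
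$$\sum _{i>a}N_{i}\leq C\Big (b_{2}(X)+\sum _{i=1}^{n}V_{0}(K_{i})+\sum _{i=1}^{n}\delta _{i}\Big )\;.$$
In particular, $n$ disjoint smoothly embedded spheres of negative square satisfy $\sum _{i>a}N_{i}\leq Cb_{2}(X)$.
\end{theorem}

Nothing is assumed about the fundamental group, the Seiberg--Witten invariants or the divisibility of the classes. The number $a$ of discarded spheres is optimal, and so is the linear dependence on $b_{2}(X)$. As an application we lower the number of components in \cite[Theorem 4.1]{NQ} when the signature is negative.

\begin{theorem}
\label{links}
Let $X$ be a closed symplectic 4--manifold with $b_{1}(X)=0$, $b_{2}^{+}(X)\equiv 3\pmod 4$ and $b_{2}^{-}(X)>b_{2}^{+}(X)$. There is a split link with $b_{2}^{-}(X)$ components which is topologically slice in $S^{4}$ but not smoothly slice in $X$.
\end{theorem}

By a separate and elementary argument, we replace the 2--component link in the conditional result of Nakamura--Qin by a knot. Denote by $T_{q}$ the right-handed $(q,q+1)$ torus knot and by $\overline{T}_{q}$ its mirror image.

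\begin{theorem}
\label{knots}
Let $X$ be a closed 4--manifold with $b_{2}^{+}(X)>1$ and a nonzero Seiberg--Witten invariant, and let $q\geq 2$ and $m\geq 1$. If $\#^{m}\overline{T}_{q}$ is slice in $X$, then $X\#m\CPb$ contains a smoothly embedded sphere of square at most $-m(3q+1)-2$. Consequently, if the Stipsicz--Szab\'o conjecture holds, then $\overline{T}_{q}$ is not slice in $X$ for all large $q$.
\end{theorem}

These results settle neither the conjecture nor the slicing problem for knots. Theorem \ref{main} needs $b_{2}^{-}(X)$ spheres and does not control the $a$ most negative ones. For the K3 surface itself, Theorem \ref{links} is weaker than the 12--component example of \cite{NQ}, whose construction relies on the intersection form being even.

The paper has three further sections. Subsection \ref{stable} collects the facts about stable lattices which we need, and Subsection \ref{char} uses them to locate characteristic vectors. In Subsection \ref{disjoint} we derive the correction term inequality for disjoint spheres, and in Subsection \ref{bound} we prove Theorem \ref{main}. Its sharpness is discussed in Subsection \ref{sharp}. Section \ref{app} treats non-slice links in Subsection \ref{sublinks} and non-slice knots in Subsection \ref{subknots}.

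\section{Characteristic vectors of an indefinite lattice}

\subsection{Stable lattices}
\label{stable}

Let $L$ be a lattice in a Euclidean space. Denote by $\vol (L)$ its covolume in the subspace which it spans, with $\vol (0)=1$. Its covering radius $\mu (L)$ is the greatest distance from a point of that subspace to $L$. For a primitive sublattice $L'\subset L$ we identify $L/L'$ with the projection of $L$ to the orthogonal complement of $L'$, so that $\vol (L)=\vol (L')\vol (L/L')$. We may approximate a point by first approximating its projection and then correcting by a vector of $L'$. This gives
\begin{equation}
\label{cover}
\mu (L)^{2}\leq \mu (L')^{2}+\mu (L/L')^{2}\;.
\end{equation}

A lattice is \emph{stable} if it has covolume $1$ and each of its sublattices has covolume at least $1$. We use two facts from the reduction theory of Stuhler \cite{STU} and Grayson \cite{GR}. First, any two sublattices $L',L''\subset L$ satisfy
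\begin{equation}
\label{submod}
\vol (L'\cap L'')\vol (L'+L'')\leq \vol (L')\vol (L'')\;.
\end{equation}
Second, $L$ has a \emph{canonical filtration} $0=L_{0}\subset L_{1}\subset \ldots \subset L_{k}=L$ by primitive sublattices, in which $L_{j}/L_{j-1}$ is a stable lattice scaled by a factor $\alpha _{j}$, and $0<\alpha _{1}<\ldots <\alpha _{k}$.

Regev--Stephens-Davidowitz \cite[Section 6]{RS} proved that the covering radius of a stable lattice of rank $r$ is at most a universal multiple of $\mathcal{L}_{r}\sqrt{r}$, where $\mathcal{L}_{r}$ is the supremum of the isotropic constants of symmetric convex bodies in $\RR ^{r}$. The numbers $\mathcal{L}_{r}$ are bounded, by the solution of Bourgain's slicing problem due to Klartag--Lehec \cite{KL}. Together these results give the following.

\begin{theorem}[\cite{RS,KL}]
\label{RSKL}
There is a universal constant $\kappa$ such that every stable lattice $L$ satisfies $\mu (L)\leq \kappa \sqrt{\rk L}$.
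\end{theorem}

\begin{corollary}
\label{minimal}
Suppose that $\vol (L')\geq \vol (L)$ for every sublattice $L'\subset L$, including $L'=0$. Then $\mu (L)\leq \kappa \sqrt{\rk L}$.
\end{corollary}
\begin{proof}
The last quotient of the canonical filtration has covolume $\vol (L)/\vol (L_{k-1})\leq 1$. Hence $\alpha _{k}\leq 1$, and so $\alpha _{j}\leq 1$ for all $j$. By \eqref{cover} and Theorem \ref{RSKL},
$$\mu (L)^{2}\leq \sum _{j}\alpha _{j}^{2}\kappa ^{2}\rk (L_{j}/L_{j-1})\leq \kappa ^{2}\rk L\;.\qedhere$$
\end{proof}

\subsection{Approximation by characteristic vectors}
\label{char}

Let $\Lambda$ be a free abelian group of rank $b>0$ with a unimodular symmetric form $x\cdot y$. A vector $c\in \Lambda$ is characteristic if $c\cdot x\equiv x^{2}\pmod 2$ for all $x\in \Lambda$. Fix an orthogonal decomposition $\Lambda \otimes \RR =E^{+}\oplus E^{-}$ into a positive definite and a negative definite subspace. Let $J$ be the involution which equals $\pm 1$ on $E^{\pm }$, and define a Euclidean structure by
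$$\langle x,y\rangle =x\cdot Jy\;,\qquad \|x\|^{2}=\langle x,x\rangle \;.$$
Then $J$ is a Euclidean isometry and $|x\cdot y|\leq \|x\|\,\|y\|$.

If $\Lambda$ is indefinite, its covering radius can be made arbitrarily large by changing the decomposition. The next proposition says that this happens only in a few directions.

\begin{proposition}
\label{near}
There is a linear subspace $U\subset \Lambda \otimes \RR$ of codimension at most $\dim E^{-}$ such that every point of $U$ lies within distance $2\kappa \sqrt{b}$ of a characteristic vector.
\end{proposition}
\begin{proof}
Since the form is unimodular, the Euclidean dual of $\Lambda$ is $J\Lambda$. This lattice is isometric to $\Lambda$, so $\vol (\Lambda )=1$. For a primitive sublattice $L\subset \Lambda$, put
$$L^{\perp }=\{y\in \Lambda \mid x\cdot y=0\textrm{ for all }x\in L\}\;.$$
Then $J(L^{\perp })$ consists of the vectors of $J\Lambda$ which are orthogonal to $L$ in the Euclidean structure. It is therefore the Euclidean dual of $\Lambda /L$, and
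\begin{equation}
\label{dual}
\vol (L^{\perp })=\vol (\Lambda /L)^{-1}=\vol (L)\;.
\end{equation}

Only finitely many sublattices of $\Lambda$ have covolume at most $1$, and $0$ is one of them. Hence the covolume attains a minimum on the set of all sublattices. We call the sublattices which attain it \emph{minimizers}. A minimizer is primitive, and by \eqref{submod} the intersection of two minimizers is a minimizer.

Let $I$ be a minimizer of the least possible rank. By \eqref{dual}, the sublattice $I^{\perp }$ is a minimizer, and then so is $I\cap I^{\perp }$. It follows that $I\subset I^{\perp }$. Thus the form vanishes on $I$, so that $I\otimes \RR$ meets $E^{+}$ trivially and $\rk I\leq \dim E^{-}$. Define $U=I^{\perp }\otimes \RR$, whose codimension is $\rk I$. Corollary \ref{minimal} applies to the minimizer $I^{\perp }$ and gives $\mu (I^{\perp })\leq \kappa \sqrt{b}$.

It remains to find a characteristic vector in $I^{\perp }$. Let $c_{0}$ be any characteristic vector. For $x\in I$ we have $c_{0}\cdot x\equiv x^{2}=0\pmod 2$. As $I$ is primitive and $\Lambda$ is unimodular, there is a vector $y\in \Lambda$ with $2y\cdot x=c_{0}\cdot x$ for all $x\in I$. The vector $c_{1}=c_{0}-2y$ is characteristic and lies in $I^{\perp }$. All the elements of $c_{1}+2I^{\perp }$ are characteristic, and each point of $U$ is within $2\mu (I^{\perp })$ of one of them.
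\end{proof}

\section{Configurations which carry the negative part of the form}

For a closed 4--manifold $Z$ we identify $H^{2}(Z)/\operatorname{Tors}$ with $H_{2}(Z)/\operatorname{Tors}$ by Poincar\'e duality. Every characteristic vector of this lattice is the first Chern class of a $\spc$ structure on $Z$. Denote by $X_{M}(K)$ the trace of the $M$--surgery on a knot $K$, and by $S^{3}_{M}(K)$ its boundary. If $S\subset X$ is a sphere of type $K$ and square $-N$, then its regular neighborhood in the oppositely oriented manifold $-X$ is $X_{N}(K)$.

\subsection{Disjoint spheres}
\label{disjoint}

We recall two results on correction terms. By Ozsv\'ath--Szab\'o \cite[Theorem 9.6]{OS}, a negative definite 4--manifold $W$ whose boundary is a rational homology sphere satisfies
\begin{equation}
\label{OS}
c_{1}(\mathfrak{s})^{2}+b_{2}(W)\leq 4d(\partial W,\mathfrak{s}|_{\partial W})
\end{equation}
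for every $\spc$ structure $\mathfrak{s}$ on $W$.

Next let $M>0$ and $0\leq j<M$. Let $\mathfrak{t}$ be the restriction to $S^{3}_{M}(K)$ of a $\spc$ structure on $X_{M}(K)$ whose first Chern class evaluates to $2j-M$ modulo $2M$ on the generator. By Ni--Wu \cite[Proposition 1.6]{NW},
\begin{equation}
\label{NW}
d(S^{3}_{M}(K),\mathfrak{t})=\frac{(2j-M)^{2}-M}{4M}-2\max \{V_{j}(K),V_{M-j}(K)\}\;.
\end{equation}

The following consequence is a standard application of these results; compare \cite{ST,HO} and, for definite $Z$, the cubiquity condition of Greene--Owens \cite{GO}. We include the proof in the form which we need.

\begin{proposition}
\label{ineq}
Let $Z$ be a closed 4--manifold with $b_{2}^{+}(Z)=n$, which contains disjoint traces $X_{M_{1}}(K_{1}),\ldots ,X_{M_{n}}(K_{n})$ with all $M_{i}>0$. Let $\zeta _{i}$ generate the second homology of the $i$-th trace. For a characteristic vector $c$, put $y_{i}=c\cdot \zeta _{i}$. Then
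$$c^{2}-\sigma (Z)\leq 8\sum _{i=1}^{n}V_{0}(K_{i})+\sum _{|y_{i}|>M_{i}}\frac{y_{i}^{2}}{M_{i}}\;.$$
\end{proposition}
\begin{proof}
Join the traces by arcs to obtain a copy $P\subset Z$ of their boundary connected sum, and let $W=Z\setminus \operatorname{Int}P$. The boundary $Y=\partial P=\#_{i}S^{3}_{M_{i}}(K_{i})$ is a rational homology sphere. Hence the rational intersection form of $Z$ is the orthogonal sum of those of $P$ and $W$. Since $P$ is positive definite of rank $b_{2}^{+}(Z)$, the manifold $W$ is negative definite with $b_{2}(W)=b_{2}^{-}(Z)$.

Choose a $\spc$ structure $\mathfrak{s}$ on $Z$ with first Chern class $c$. Then
$$c_{1}(\mathfrak{s}|_{W})^{2}=c^{2}-\sum _{i}\frac{y_{i}^{2}}{M_{i}}\;.$$
Choose integers $r_{i}\equiv y_{i}\pmod{2M_{i}}$ with $|r_{i}|\leq M_{i}$, taking $r_{i}=y_{i}$ whenever $|y_{i}|\leq M_{i}$. Correction terms are additive under connected sum and change sign with the orientation. So \eqref{NW} and the inequalities $V_{j}\leq V_{0}$ give
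$$4d(-Y,\mathfrak{s}|_{Y})\leq \sum _{i}\Big (1-\frac{r_{i}^{2}}{M_{i}}+8V_{0}(K_{i})\Big )\;.$$
As $\partial W=-Y$, inequality \eqref{OS} now reads
$$c^{2}-\big (n-b_{2}^{-}(Z)\big )\leq 8\sum _{i}V_{0}(K_{i})+\sum _{i}\frac{y_{i}^{2}-r_{i}^{2}}{M_{i}}\;.$$
The $i$-th term of the last sum vanishes if $|y_{i}|\leq M_{i}$, and is at most $y_{i}^{2}/M_{i}$ otherwise.
\end{proof}

\subsection{The linear bound}
\label{bound}

We now take a configuration as in Theorem \ref{main} and work in $Z=-X$. Write
$$b=b_{2}(X)\;,\quad G=\sum _{i}V_{0}(K_{i})\;,\quad \Delta =\sum _{i}\delta _{i}\;,\quad T=\sum _{i>a}N_{i}\;.$$
We may assume that $n>a$, since otherwise $T=0$. Orient the spheres arbitrarily and let $\xi _{i}$ be the class of $S_{i}$ in $\Lambda =H_{2}(Z)/\operatorname{Tors}$, so that $\xi _{i}^{2}=N_{i}$.

Let $Q=(\xi _{i}\cdot \xi _{j})$ and $D=\operatorname{diag}(N_{1},\ldots ,N_{n})$. Because $\sum _{j\neq i}|Q_{ij}|\leq \delta _{i}\leq N_{i}/2$, we have $\frac{1}{2}D\leq Q\leq \frac{3}{2}D$ as quadratic forms. Hence the classes $\xi _{i}$ span a positive definite subspace $E^{+}$ of dimension $n=b_{2}^{+}(Z)$. Its orthogonal complement $E^{-}$ is negative definite of dimension $a$. We use the Euclidean norm which this decomposition defines.

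For $w\in \Lambda \otimes \RR$, let $\eta$ be the column vector with entries $w\cdot \xi _{i}$. The projection of $w$ to $E^{+}$ has square $\eta ^{t}Q^{-1}\eta$, and $Q^{-1}\geq \frac{2}{3}D^{-1}$. Therefore
\begin{equation}
\label{bessel}
\sum _{i}\frac{(w\cdot \xi _{i})^{2}}{N_{i}}\leq \frac{3}{2}\|w\|^{2}\;.
\end{equation}

\begin{lemma}
\label{upper}
Let $x\in \Lambda \otimes \RR$ satisfy $|x\cdot \xi _{i}|\leq N_{i}/4$ for all $i$. Then every characteristic vector $c\in \Lambda$ satisfies
$$c^{2}\leq b+8G+8\Delta +24\|c-x\|^{2}\;.$$
\end{lemma}
\begin{proof}
Blow up $Z$ at each of the $s=\Delta /2$ intersection points, to obtain $Z'=Z\#s\CPb$ with exceptional classes $e_{1},\ldots ,e_{s}$. This separates the two sheets at an intersection point of either sign, since we may temporarily reverse the orientation of one sheet. The proper transform of $S_{i}$ has a class $\zeta _{i}$ which differs from $\xi _{i}$ by $\delta _{i}$ distinct terms of the form $\pm e_{k}$. The proper transforms are disjoint, and their regular neighborhoods are the traces $X_{M_{i}}(K_{i})$ with
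$$M_{i}=N_{i}-\delta _{i}\geq N_{i}/2>0\;.$$
Since $b_{2}^{+}(Z')=n$, Proposition \ref{ineq} applies to $Z'$ and the characteristic vector $c'=c+e_{1}+\ldots +e_{s}$. Note that $(c')^{2}-\sigma (Z')=c^{2}-\sigma (Z)$.

Put $w=c-x$ and $y_{i}=c'\cdot \zeta _{i}$. Then
$$|y_{i}|\leq |x\cdot \xi _{i}|+|w\cdot \xi _{i}|+\delta _{i}\;.$$
If $|y_{i}|>M_{i}$, then $|x\cdot \xi _{i}|\leq N_{i}/4<|y_{i}|/2$, and so $|y_{i}|\leq 2(|w\cdot \xi _{i}|+\delta _{i})$. For such $i$ we obtain
$$\frac{y_{i}^{2}}{M_{i}}\leq 16\,\frac{(w\cdot \xi _{i})^{2}+\delta _{i}^{2}}{N_{i}}\leq 16\,\frac{(w\cdot \xi _{i})^{2}}{N_{i}}+8\delta _{i}\;.$$
By \eqref{bessel}, the sum of these terms is at most $24\|w\|^{2}+8\Delta$. The lemma follows from Proposition \ref{ineq} and $\sigma (Z)\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be the subspace given by Proposition \ref{near}. The intersection $U\cap E^{+}$ has dimension at least $n-a$. The functionals $x\mapsto x\cdot \xi _{i}$ are coordinates on $E^{+}$, so
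$$\Pi =\{x\in U\cap E^{+}\mid |x\cdot \xi _{i}|\leq N_{i}/4\textrm{ for all }i\}$$
is a compact convex polytope with nonempty interior in $U\cap E^{+}$. Let $x$ be a vertex of $\Pi$. Then $|x\cdot \xi _{i}|=N_{i}/4$ for at least $n-a$ distinct indices $i$. The sum of any $n-a$ of the numbers $N_{i}$ is at least $T$, so \eqref{bessel} gives
$$\|x\|^{2}\geq \frac{2}{3}\cdot \frac{T}{16}=\frac{T}{24}\;.$$

Put $\rho =2\kappa \sqrt{b}$. By Proposition \ref{near} there is a characteristic vector $c=x+w$ with $\|w\|\leq \rho$. Since $x\in E^{+}$, we have $x^{2}=\|x\|^{2}$, and hence
$$c^{2}\geq \|x\|^{2}-2\rho \|x\|-\rho ^{2}\geq \frac{1}{2}\|x\|^{2}-3\rho ^{2}\geq \frac{T}{48}-3\rho ^{2}\;.$$
On the other hand, Lemma \ref{upper} gives $c^{2}\leq b+8G+8\Delta +24\rho ^{2}$. Comparing the two estimates, we find
$$T\leq 48\big ((108\kappa ^{2}+1)b+8G+8\Delta \big )\;.$$
Thus the theorem holds with $C=48(108\kappa ^{2}+8)$.
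\end{proof}

The theorem may also be read as a lower bound on geometric intersections. In this form it needs no hypothesis on the numbers $\delta _{i}$.

\begin{corollary}
Let $X$ be a closed 4--manifold with $n=b_{2}^{-}(X)>b_{2}^{+}(X)$, and let $N>0$. Any configuration of $n$ smoothly embedded spheres in $X$, all of square at most $-N$, has at least $N/(2C)-b_{2}(X)/2$ intersection points.
\end{corollary}
\begin{proof}
Let $s$ be the number of intersection points. If $2\delta _{i}>N_{i}$ for some $i$, then $s>N/2$. Otherwise Theorem \ref{main} gives $N\leq C(b_{2}(X)+2s)$.
\end{proof}

\subsection{Sharpness}
\label{sharp}

For $n\geq a$, consider $X=\#^{a}(S^{2}\times S^{2})\#(n-a)\CPb$. The graph of a map $S^{2}\to S^{2}$ of degree $-k$ is an embedded sphere of square $-2k$ in $S^{2}\times S^{2}$. One such graph in each of the first $a$ summands, together with the $n-a$ exceptional spheres, gives $n$ disjoint spheres. Since $k$ is arbitrary, we cannot discard fewer than $a$ of them. The remaining ones have $\sum _{i>a}N_{i}=n-a$, so the bound must grow linearly with $b_{2}(X)$.

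Some dependence on the knot types is also necessary. The plane curve $y^{q}z=x^{q+1}$ is a sphere of degree $q+1$ in $\CP$. Its only singular point is a cusp with link $T_{q}$, so its regular neighborhood is $X_{(q+1)^{2}}(T_{q})$. Reversing the orientation, we see that
\begin{equation}
\label{cusp}
\CPb \textrm{ contains a sphere of type }T_{q}\textrm{ and square }-(q+1)^{2}\;.
\end{equation}

\section{Applications to slicing}
\label{app}

\subsection{Links in symplectic 4--manifolds}
\label{sublinks}

Denote by $\operatorname{TB}(K)$ the maximal Thurston--Bennequin number of a knot $K$. We combine Theorem \ref{main} with the following estimate in the opposite direction, due to Nakamura--Qin \cite[Theorem 1.2]{NQ}.

\begin{theorem}[\cite{NQ}]
\label{TB}
Let $X$ be a closed symplectic 4--manifold with $b_{1}(X)=0$ and $b_{2}^{+}(X)\equiv 3\pmod 4$. If $X$ contains a sphere of type $K$ and square $-N$, then $N>\operatorname{TB}(K)$.
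\end{theorem}

For the two estimates to conflict, we need knots for which $\operatorname{TB}$ is much larger than $V_{0}$. Let $K$ be the positive untwisted Whitehead double of the right-handed trefoil. Denote by $K^{(p)}$ its $(p,1)$--cable, with longitudinal winding number $p\geq 2$.

\begin{lemma}
\label{cable}
The knot $K^{(p)}$ is topologically slice in $S^{4}$. It satisfies $V_{0}(K^{(p)})\leq 1$ and $\operatorname{TB}(K^{(p)})\geq p-1$.
\end{lemma}
\begin{proof}
The knot $K$ has Alexander polynomial one, so it is topologically slice \cite{FQ}. Hence $K^{(p)}$ is topologically concordant to the $(p,1)$--cable of the unknot, which is the unknot.

As $K$ has genus one, $V_{0}(K)\leq 1$ by \cite{RA}. Wu's cabling formula \cite{WU} expresses $V_{0}$ of a positive cable of $K$ as $V_{0}$ of the corresponding torus knot plus a term $V_{j}(K)$ with $j\geq 0$. Here the torus knot is trivial, so $V_{0}(K^{(p)})\leq 1$.

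Finally, $\operatorname{TB}(K)\geq 1$ by \cite{RU}, so after stabilizing we have a Legendrian front for $K$ with $\operatorname{tb}=0$. Take $p$ nearby vertical translates of this front. They form the $0$--framed $p$--parallel of $K$, whose total Thurston--Bennequin number is $0$. Insert the braid $\sigma _{1}\cdots \sigma _{p-1}$ into the parallel strands. This adds $p-1$ positive crossings and no cusps, and produces a front for $K^{(p)}$ with $\operatorname{tb}=p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{links}]
Put $a=b_{2}^{+}(X)$ and $n=b_{2}^{-}(X)$, and choose an integer $p>2Cb_{2}(X)$. Let $L$ be the split union of $n$ copies of $K^{(p)}$. By Lemma \ref{cable}, it is topologically slice in $S^{4}$.

Suppose that $L$ bounds disjoint smooth disks in $X\setminus \operatorname{Int}B$. The components of $L$ lie in disjoint 3--balls, so we can cone them off in disjoint 4--balls inside $B$. We obtain $n$ disjoint spheres of type $K^{(p)}$, with squares $-N_{1}\leq \ldots \leq -N_{n}$. Theorem \ref{TB} and Lemma \ref{cable} give $N_{i}\geq p$ for every $i$. In particular all the squares are negative, and Theorem \ref{main} applies with $\delta _{i}=0$. Since $n>a$, we get
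$$p\leq \sum _{i>a}N_{i}\leq C(b_{2}(X)+n)\leq 2Cb_{2}(X)\;,$$
contrary to the choice of $p$.
\end{proof}

\subsection{Knots and the Stipsicz--Szab\'o conjecture}
\label{subknots}

The disk in \eqref{cusp} has square $-(q+1)^{2}$, while the genus of $T_{q}$ is only $q(q-1)/2$. By the adjunction inequality, no slice disk for the mirror knot can make up the difference.

\begin{proof}[Proof of Theorem \ref{knots}]
Let $D$ be a slice disk for $\#^{m}\overline{T}_{q}$ in $X\setminus \operatorname{Int}B$, and let $f$ be the square of its homology class. Capping $D$ with a minimal Seifert surface pushed into $B$, we obtain a closed surface of genus $g=mq(q-1)/2\geq 1$ and square $f$. If $f>0$, the adjunction inequality \cite{KM,MST} gives $f\leq 2g-2$. If $f\leq 0$, this holds trivially.

Take the boundary connected sum of $m$ copies of the disk from \eqref{cusp}. It is a slice disk $D'$ for $\#^{m}T_{q}$ in $m\CPb$, of square $-m(q+1)^{2}$. We form $X\#m\CPb$ using an orientation-reversing diffeomorphism of $S^{3}$ which takes $\partial D$ to $\partial D'$. Then $D\cup D'$ is a smoothly embedded sphere of square
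$$f-m(q+1)^{2}\leq mq(q-1)-2-m(q+1)^{2}=-m(3q+1)-2\;.$$

By the blow-up formula \cite{FS}, the manifold $X\#m\CPb$ has a nonzero Seiberg--Witten invariant. So \eqref{conj} would imply
\begin{equation}
\label{last}
m(3q+1)+2\leq C_{0}(b_{2}(X)+m)\;.
\end{equation}
For $m=1$ this fails once $q$ is large.
\end{proof}

The last step only requires the squares of spheres in the single manifold $X\#\CPb$ to be bounded below. Knowing the constant gives explicit knots. For the K3 surface and $C_{0}=5$, inequality \eqref{last} fails for $(m,q)=(1,38)$ and for $(m,q)=(55,2)$. Thus, if \eqref{conj} holds with $C_{0}=5$, then neither the left-handed $(38,39)$ torus knot nor the connected sum of 55 left-handed trefoils is slice in the K3 surface.

\begin{thebibliography}{99}

\bibitem{BKR} R.~\.I. Baykur, R.~C. Kirby and D.~Ruberman, \emph{K3: A new problem list in low-dimensional topology}, Amer. Math. Soc., 2026.

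\bibitem{FM} S.~Finashin and G.~Mikhalkin, \emph{A $(-86)$-sphere in the K3 surface}, Turkish J. Math. 21 (1997).

\bibitem{FS} R.~Fintushel and R.~Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. 19 (1995).

\bibitem{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{GI} P.~Gilmer, \emph{Configurations of surfaces in 4-manifolds}, Trans. Amer. Math. Soc. 264 (1981).

\bibitem{GR} D.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. 59 (1984).

\bibitem{GO} J.~Greene and B.~Owens, \emph{Alternating links, rational balls, and tilings}, arXiv:2212.06248.

\bibitem{HO} E.~Horvat, \emph{Double plumbings of disk bundles over spheres}, arXiv:1403.5904.

\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. 35 (2025).

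\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994).

\bibitem{MMP} C.~Manolescu, M.~Marengon and L.~Piccirillo, \emph{Relative genus bounds in indefinite four-manifolds}, Math. Ann. 390 (2024).

\bibitem{MM} M.~Marengon and S.~Mihajlovi\'c, \emph{Unknotting number 21 knots are slice in K3}, arXiv:2210.10089.

\bibitem{MI} Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984).

\bibitem{MST} J.~Morgan, Z.~Szab\'o and C.~Taubes, \emph{A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture}, J. Differential Geom. 44 (1996).

\bibitem{NQ} K.~Nakamura and Q.~Qin, \emph{Slicing in symplectic 4-manifolds}, arXiv:2612.32643.

\bibitem{NW} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^{3}$}, J. Reine Angew. Math. 706 (2015).

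\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{RA} J.~Rasmussen, \emph{Lens space surgeries and a conjecture of Goda and Teragaito}, Geom. Topol. 8 (2004).

\bibitem{RS} O.~Regev and N.~Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. 199 (2024).

\bibitem{RU} L.~Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math. 119 (1995).

\bibitem{SS} A.~Stipsicz and Z.~Szab\'o, \emph{On negative spheres in elliptic surfaces}, arXiv:2108.13632.

\bibitem{ST} S.~Strle, \emph{Bounds on genus and geometric intersections from cylindrical end moduli spaces}, J. Differential Geom. 65 (2003).

\bibitem{STU} U.~Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie quadratischer Formen}, Arch. Math. 27 (1976).

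\bibitem{WU} Z.~Wu, \emph{A cabling formula for the $\nu ^{+}$ invariant}, Proc. Amer. Math. Soc. 144 (2016).

\end{thebibliography}

\end{document}
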